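# Bose-Einstein Condensation of an Interacting Gas in a Linear Trap With a Dimple Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons with contact repulsion $g$ in a one-dimensional linear trap with a Dirac $\delta$ dimple of strength $\Lambda$. Starting from the many-body Gibbs state, we obtain the free energy, the critical temperature, and the size and shape of the condensate in the dimple for large $N$ and $\Lambda$. The interaction is treated without approximation and enters through $\alpha=gN/2\Lambda$. For bounded $\alpha$ the critical temperature is that of the ideal gas, but the condensate fraction obeys a different, explicit equation. For $\alpha>1$ there is a second transition, below which the dimple is saturated. A dimple with $\Lambda\propto N$ produces a true condensate at any fixed coupling. We also bound the condensate fraction for attractive and repulsive dimples of any strength.

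## 1. Introduction

Bose-Einstein condensates (BEC) of alkali atoms [1] can be confined so tightly that their motion becomes one-dimensional (1D) [2]. In this geometry repulsion lengthens the cloud, and thermal phase fluctuations then turn the condensate into a quasicondensate [3,4]. A narrow "dimple" at the center of the trap works in the opposite direction and has been used to create condensates without cooling [5,6].

The ideal gas in such traps is well understood. Cavalcanti et al. [7] found condensation in a uniform field with a point impurity. Uncu and Tarhan [8] considered a linear trap with a $\delta$ dimple and showed, numerically and semiclassically, that the dimple raises the critical temperature and the condensate fraction. Olendski [9] analyzed the related problem of a Robin wall. None of these calculations includes interactions.

Interactions can change the outcome completely. When the binding potential and the coupling are both held fixed, arbitrarily weak repulsion removes the condensate from a localized state [10,11]. It survives for an interaction that depends only on the total particle number [12]. At zero temperature and without a trap, the mean-field problem for a $\delta$ well is solvable and binds at most about $2\Lambda/g$ atoms [13–15]. The same energy functional was derived rigorously in the theory of atoms in strong magnetic fields [16]. At positive temperature, dimples have been described by Hartree-Fock theory [6]. The closest rigorous result is that of Deuchert, Seiringer and Yngvason [17] for a 3D harmonic trap, where the condensate fraction keeps its ideal gas value.

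Here we solve the model of Ref. [8] with contact interactions at positive temperature. We borrow from Refs. [17,18] the idea of separating a Gross-Pitaevskii condensate from an ideal thermal cloud. In our case the repulsion changes the chemical potential at leading order, and it can close the gap that protects the condensate. To our knowledge, the resulting phase diagram has not been derived from the many-body Hamiltonian before. The ideal gas is included as the case $g=0$.

Section 2 defines the model and recalls the condensate wave function. Section 3 obtains the phase diagram semiclassically. Section 4 proves it for the quantum gas, and Section 5 contains our conclusions.

## 2. Interacting bosons in a linear potential with a Dirac δ at the origin

The external potential is $f|x|-(\hbar^2/2m)\sigma\delta(x)$. We measure lengths in $l=(\hbar^2/2mf)^{1/3}$, measure energies in $fl$, and put $k_B=1$. In these *trap units*, with $\Lambda=\sigma l$ and $g\ge0$,

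$$H=\sum_{i=1}^N\big(-\partial_i^2+|x_i|-\Lambda\delta(x_i)\big)+g\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

This is understood as a quadratic form on symmetric functions. The Gibbs state $\Gamma\propto e^{-H/T}$ minimizes $\mathrm{Tr}\,H\Gamma-TS(\Gamma)$, and the minimum is the free energy $F$.

Let $\gamma$ be the one-body density matrix of $\Gamma$, normalized to trace one. Its largest eigenvalue $\|\gamma\|$ is the condensate fraction [19]. The particle and kinetic energy densities are $\rho(x)=\gamma(x,x)$ and $\tau(x)=\partial_x\partial_{x'}\gamma(x,x')|_{x'=x}$. They satisfy $|\rho'|\le2\sqrt{\rho\tau}$.

For $\Lambda>0$ we also use *dimple units*, with coordinate $y=\Lambda x/2$ and energy unit $\Lambda^2/4$. The Hamiltonian becomes

$$\sum_i\big(-\partial_i^2+\varepsilon|y_i|-2\delta(y_i)\big)+\frac{4\alpha}{N}\sum_{i<j}\delta(y_i-y_j),\qquad \varepsilon=\frac8{\Lambda^3},\quad\alpha=\frac{gN}{2\Lambda},\tag{2}$$

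and the temperature becomes $t=4T/\Lambda^2$.

We summarize the known mean-field solution [13–16]. For $0\le k\le1$ let

$$\varphi(y)=\frac{\sqrt{(1+k)/2}}{D(y)},\qquad D(y)=\cosh ky+\frac{\sinh k|y|}{k},\tag{3}$$

with $D=1+|y|$ at $k=0$. For $y>0$ the function $w=D'/D$ satisfies $-w'=w^2-k^2=(1-k^2)/D^2$, so it decreases from $1$ to $k$. It follows that $\int\varphi^2=1$, that $\int\varphi^4=(1+2k)/6$, and that $\varphi$ and $|\varphi'|$ are at most $(1+|y|)^{-1}$. Moreover,

$$-\varphi''-2\delta\varphi+U\varphi=-k^2\varphi,\qquad U=4(1-k)\varphi^2 .\tag{4}$$

With the choice $k=1-\alpha\nu$ we have $U=4\alpha\nu\varphi^2$. Equation (4) is then the Gross-Pitaevskii equation for $\nu N$ atoms with chemical potential $-k^2$. Their energy divided by $N$ is

$$\mathcal E(\nu)=-k^2\nu-2\alpha\nu^2\!\int\varphi^4=-\nu+\alpha\nu^2-\tfrac13\alpha^2\nu^3,\qquad 0\le\nu\le\min(1,1/\alpha).\tag{5}$$

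## 3. Semiclassical approach

Consider the operator $-\partial^2+\varepsilon(|y|-L)$ on $|y|>L$. Its levels $E_1\le E_2\le\dots$ are the doubly degenerate numbers $\varepsilon^{2/3}s_j$ for Dirichlet conditions and $\varepsilon^{2/3}z_j$ for Neumann conditions. Here $-s_j$ and $-z_j$ are the zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$. Both $s_j^{3/2}$ and $z_j^{3/2}$ equal $3\pi j/2+O(1)$ [20], so in both cases

$$\#\{a:E_a\le E\}=\frac{4E^{3/2}}{3\pi\varepsilon}+O(1),\qquad E\ge0.\tag{6}$$

The leading term gives the grand potential $-Np(\mu)$ and the thermal fraction $\theta(\mu)$ at chemical potential $\mu\le0$:

$$p(\mu)=\frac{t^{5/2}\,\mathrm{Li}_{5/2}(e^{\mu/t})}{\sqrt\pi\,\varepsilon N},\qquad\theta(\mu)=p'(\mu)=\frac{T^{3/2}\,\mathrm{Li}_{3/2}(e^{\mu/t})}{\sqrt\pi\,N},\tag{7}$$

where $\mathrm{Li}_b(z)=\sum_{j\ge1}z^j/j^b$. A cloud of $qN$ atoms has the semiclassical free energy $N\Phi(q)$, where

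$$\Phi(q)=\sup_{\mu\le0}\,[\mu q-p(\mu)]\tag{8}$$

is convex and nonincreasing.

We now minimize $\mathcal E(\nu)+\Phi(1-\nu)$, using $\mathcal E'=-k^2$. Two temperatures appear. The first is defined by

$$T_c^{3/2}\,\mathrm{Li}_{3/2}\big(e^{-\Lambda^2/4T_c}\big)=\sqrt\pi\,N .\tag{9}$$

The second is $T_s=0$ for $\alpha\le1$, and

$$T_s=\left[\frac{\sqrt\pi\,N}{\zeta(3/2)}\Big(1-\frac1\alpha\Big)\right]^{2/3}<T_c\qquad\text{for }\alpha>1.\tag{10}$$

The minimizer $\nu$ and the chemical potential $\mu_*$ are as follows.

- **Normal phase, $T\ge T_c$.** Here $\nu=0$, and $\mu_*\le-1$ solves $\theta(\mu_*)=1$.
- **Condensed phase, $T_s<T<T_c$.** Here $\mu_*=-(1-\alpha\nu)^2$, and $\nu$ is the root in $(0,\min(1,1/\alpha))$ of
$$\nu+\frac{T^{3/2}}{\sqrt\pi\,N}\,\mathrm{Li}_{3/2}\Big(e^{-\Lambda^2(1-\alpha\nu)^2/4T}\Big)=1 .\tag{11}$$
The root is unique because the left side increases with $\nu$.
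- **Saturated phase, $T\le T_s$.** Here $\nu=1/\alpha$ and $\mu_*=0$.

From now on $\nu$ denotes this value, $k=1-\alpha\nu$, and $\varphi$ is given by Equation (3). In all three phases $\Phi(1-\nu)=\mu_*(1-\nu)-p(\mu_*)$. For $T\ge T_s$ we also have $\theta(\mu_*)=1-\nu$.

To control the errors we fix any $A\ge1$. We let $\Lambda$, $g$ and $T$ depend on $N\to\infty$ in any way such that

$$\Lambda\to\infty,\qquad\Lambda\le N^A,\qquad0\le\alpha\le A,\qquad0<T\le AT_c.\tag{12}$$

Positive constants $C$ and $c$ may depend on $A$. We put $L=\lfloor\min(\Lambda,N^{1/3})\rfloor$ and $\eta=1/L$. Equation (9) gives $T_c\le C(N^{2/3}+\Lambda^2)$, and therefore

$$\varepsilon\le8\eta^3,\qquad \frac1N\le\eta^3,\qquad \frac{t^{3/2}}N\le C\eta^3,\qquad \frac{t\ln N}N\le C\eta^2 .\tag{13}$$

**Lemma 1.** *Assume (12), and let $\Omega(\mu)=-t\sum_a\ln(1-e^{(\mu-E_a)/t})$. For either boundary condition, $|\Omega(\mu)-Np(\mu)|\le CN\eta^2$ for all $\mu\le0$. The canonical free energy of $n\le N$ ideal bosons in the Dirichlet levels satisfies $F_D(n)\le N\Phi(n/N)+CN\eta^2$.*

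*Proof.* The quantity $\Omega$ is the integral of the counting function (6) against $(e^{(E-\mu)/t}-1)^{-1}$. Energies below $E_1$ contribute at most $Ct$ to $|\Omega-Np|$. The remaining energies contribute at most $Ct\ln(1+t/E_1)$. Since $t/E_1\le CT$ is bounded by a power of $N$, the first claim follows from (13).

Let $G(j)=F_D(j)-jE_1$. The sequence $e^{-G(j)/t}$ is a convolution of geometric sequences, one of which is constant. It is therefore log-concave and nondecreasing (see also Ref. [21]), so $G$ is convex and nonincreasing. Put $\mu_n=G(n+1)-G(n)\le0$ and $\mu=\mu_n-t/N$. Then

$$e^{\Omega(\mu)/t}\le\sum_je^{(\mu j-G(j))/t}\le e^{(\mu_nn-G(n))/t}\sum_je^{-j/N}\le(N+1)\,e^{(\mu_nn-G(n))/t}.$$

Hence $G(n)\le\mu n-\Omega(\mu)+t+t\ln(N+1)$. The second claim follows from the first and from $E_1\le C\eta^2$. ∎

## 4. BEC of the interacting gas in a linear potential with a Dirac δ function

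We now show that the predictions of Section 3 hold for the Hamiltonian (1). Let $1_R$ be the projection onto $|y|\le R$, and let $g_*=\min(g,N^{1/3})$.

**Theorem 1.** *Assume (12). In dimple units the following statements hold.*

*(a) The free energy is*
$$F/N=\mathcal E(\nu)+\Phi(1-\nu)+O(\Lambda^{-1}+N^{-1/3}).$$

*(b) In all three phases $\langle\varphi,\gamma\varphi\rangle-\nu\to0$, and for each fixed $R$,*
$$\mathrm{Tr}\,\big|1_R\big(\gamma-\nu|\varphi\rangle\langle\varphi|\big)1_R\big|\to0 .$$

*(c) If $T\ge T_s$, or if $g_*T\to\infty$, then*
$$\big\|\gamma-\nu|\varphi\rangle\langle\varphi|\big\|\to0 .$$
*The condensate fraction is then $\nu+o(1)$, and no second state is macroscopically occupied.*

**Theorem 2.** *There is a universal constant $C$ such that, for all $N$, all $g,T>0$ and all real $\Lambda$,*
$$\|\gamma\|\le C\left[(g_*T)^{-1/4}+\Big(\frac{\Lambda_1}{gN}\Big)^{1/2}+\frac{\ln(2N\Lambda_1)}{N^{2/3}}\right],\qquad\Lambda_1=\max(1,\Lambda).$$

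### Upper bound on the free energy

Let $\chi(y)=\min\{1,(2-2|y|/L)_+\}$. Place $\lfloor\nu N\rfloor$ atoms in the normalized state proportional to $\chi\varphi$. The decay of $\varphi$ and $\varphi'$, together with $\varepsilon L\le8\eta^2$, shows that their energy is $N[\mathcal E(\nu)+O(\eta)]$.

Place the other $n\ge(1-\nu)N$ atoms in the ideal canonical state of the Dirichlet levels on $|y|>L$. The two groups have disjoint supports, so after symmetrization their energies and entropies add.

The exterior eigenfunctions are bounded by $C\varepsilon^{1/6}$. Indeed, they are rescalings of $\mathrm{Ai}(\cdot-s_j)/\mathrm{Ai}'(-s_j)$, where $\mathrm{Ai}$ is bounded and $|\mathrm{Ai}'(-s_j)|$ is bounded below [20]. Thus $\langle\sum_{i<j}\delta(y_i-y_j)\rangle\le CN^2\varepsilon^{1/3}$ in every exterior occupation number state, and the exterior interaction energy is at most $CN\eta$. The shift of the exterior potential by $\varepsilon L$ costs at most $8N\eta^2$. Lemma 1 and the monotonicity of $\Phi$ give

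$$F/N\le\mathcal E(\nu)+\Phi(1-\nu)+C\eta .\tag{14}$$

### Lower bound on the free energy

Let $J=[-L,L]$ and $\gamma_{\rm out}=(1-1_L)\gamma(1-1_L)$, and define

$$P=\int_J\rho,\qquad K=\int_J\tau,\qquad\lambda=\|\gamma_{\rm out}\|,\qquad q=1-P-\lambda\ge0 .$$

We have $\int_J|\rho'|\le2\sqrt K$, and hence $\sup_J\rho\le1+2\sqrt K$.

*Interaction energy.* Divide $J$ into cells $Q$ of length $\eta^2$. For $y,y'\in Q$ we have $|\psi(y)-\psi(y')|^2\le\eta^2\int_Q|\psi'|^2$. Averaging the inequality $|a|^2\ge(1-\eta)|b|^2-\eta^{-1}|a-b|^2$ with $a=\psi(y')$ and $b=\psi(y)$ over $y$ gives

$$|\psi(y')|^2\ge\frac{1-\eta}{\eta^2}\int_Q|\psi|^2-\eta\int_Q|\psi'|^2 .$$

Apply this in the variable $y_i$, with $y'=y_j$, to every ordered pair $i\ne j$, and drop the interaction outside $J$. If $n_Q$ counts the atoms in $Q$, the interaction energy $V$ satisfies

$$\frac VN\ge2\alpha\Big[\frac{1-\eta}{N^2\eta^2}\sum_Q\langle n_Q^2-n_Q\rangle-\eta K\Big]\ge2\alpha\Big[(1-\eta)\int_J\rho_{\rm av}^2-\frac1{N\eta^2}-\eta K\Big].$$

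Here $\rho_{\rm av}$ is the cell average of $\rho$, and we used $\langle n_Q^2\rangle\ge\langle n_Q\rangle^2$. Since $\int_J(\rho^2-\rho_{\rm av}^2)\le\eta^2\sup_J\rho\int_J|\rho'|$, we obtain

$$V/N\ge2\alpha\int_J\rho^2-C\eta(1+K).\tag{15}$$

*Entropy.* For any orthonormal one-body basis with mean occupations $n_a$,

$$S(\Gamma)\le\sum_aS_B(n_a),\qquad S_B(n)=(1+n)\ln(1+n)-n\ln n .$$

This holds because the entropy is at most the sum of the Shannon entropies of the occupation numbers, and a geometric distribution maximizes each of these. We also use

$$tS_B(n)\le bn-t\ln(1-e^{-b/t}),\qquad b>0.\tag{16}$$

Inside $J$ we choose the Neumann cosines as basis, and take $b=\eta[1+(\pi j/2L)^2]$ for the $j$th one. The sum of $tS_B$ over these states is then at most

$$\eta N(1+K)+t\ln(1+t/\eta)+CtL\sqrt{t/\eta}\le CN\eta(1+K),$$

where we used (13) and $\ln(1+a)\le\sqrt a$.

Outside $J$ we choose the eigenvectors of $\gamma_{\rm out}$, with occupations $N\lambda=n_1\ge n_2\ge\dots$. By the min-max principle, the exterior one-body energy is at least $\sum_aE_an_a$ with the Neumann levels. Bound the entropy of the first state by $S_B(N)$, and apply (16) with $b=E_a-\mu$ to all the others. For every $\mu\le0$ this gives

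$$\sum_a\big[E_an_a-tS_B(n_a)\big]\ge\mu Nq-\Omega(\mu)-tS_B(N).$$

By Lemma 1, the supremum over $\mu$ is at least $N\Phi(q)-CN\eta^2$. Dropping the positive trap energy in $J$, we arrive at

$$F/N\ge K-2\rho(0)+2\alpha\int_J\rho^2+\Phi(q)-C\eta(1+K).$$

*Completing the square.* We expand $\rho^2$ around $\nu\varphi^2$ and use Equation (5). The result is

$$\frac FN-\mathcal E(\nu)-\Phi(1-\nu)\ge B+2\alpha\int_J(\rho-\nu\varphi^2)^2+k^2\lambda+\Delta-C\eta(1+K),\tag{17}$$

where

$$B=K-2\rho(0)+\int_J(U+k^2)\rho,\qquad\Delta=\Phi(q)-\Phi(1-\nu)+k^2(q-1+\nu).$$

To bound $B$, let $W(y)=\mathrm{sgn}(y)\,w(|y|)(1-|y|/L)$. For $y\ne0$ we have $W^2-W'\le w^2-w'+\eta=U+k^2+\eta$. Also, $W$ jumps by $2$ at the origin and vanishes at $\pm L$. Expanding $\int_J|\psi'+W\psi|^2\ge0$ for each eigenfunction $\psi$ of $\gamma$ therefore gives $B\ge-\eta$.

To bound $\Delta$, note that $k^2(q-1+\nu)\ge-\mu_*(q-1+\nu)$. This is an equality for $T<T_c$. For $T\ge T_c$ it follows from $q\le1$ and $\mu_*\le-1$. Equation (8) and the convexity of $p$ now give

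$$\Delta\ge(\mu-\mu_*)q-p(\mu)+p(\mu_*)\ge(\mu-\mu_*)\big(q-\theta(\mu)\big)\qquad\text{for all }\mu\le0.\tag{18}$$

In particular $\Delta\ge0$.

Finally, $B\ge K-2\rho(0)\ge K/2-C$. Comparing (14) with (17) shows that $K\le C$ for large $N$. This proves Theorem 1(a), and it also gives

$$|B|+\alpha\int_J(\rho-\nu\varphi^2)^2+k^2\lambda+\Delta\le C\eta .\tag{19}$$

### The number of thermal atoms

Let $t_1=\min(t,1)$. We claim that

$$T\ge T_s\ \text{ and }\ \eta/t_1\to0\quad\Longrightarrow\quad\liminf\,(q-1+\nu)\ge0,\tag{20}$$

and that $q-1+\nu\to0$ if in addition $\mu_*\le-1/2$.

For $a\ge0$ and $0<u\le1$ we have $\mathrm{Li}_{3/2}(e^{-a})\le(1+C\sqrt u)\,\mathrm{Li}_{3/2}(e^{-a-u})$. Indeed, the difference of the two series is at most $e^{-a}\sum_jj^{-3/2}\min(1,ju)\le Ce^{-a}\sqrt u$, and the second series is at least $e^{-a-1}$.

Take $\mu=\mu_*-ut_1$ in (18), and use (19) and $\theta(\mu_*)=1-\nu$. We get

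$$q\ge1-\nu-C\sqrt u-\frac{C\eta}{ut_1}.$$

If $\mu_*\le-1/2$ and $u\le1/2$, the choice $\mu=\mu_*+ut_1$ gives the matching upper bound. Letting $N\to\infty$ and then $u\to0$ proves both claims.

### The condensate in the dimple

It suffices to prove Theorem 1(b) and (c) along subsequences. We may thus assume that $\alpha$, $\nu$, $k$ and $P$ converge, and we mark limits by a bar.

Since $K\le C$, the operators $1_R\gamma1_R$ are precompact in trace norm for each $R$. Along a further subsequence they converge to $1_R\bar\gamma1_R$, where $\bar\gamma\ge0$ and $\mathrm{Tr}\,\bar\gamma\le\bar P$. The densities converge locally uniformly. The kinetic energy is lower semicontinuous, and $U\le4(1+|y|)^{-2}$. Hence $B\to0$ implies

$$\mathrm{Tr}\,(h\bar\gamma)+\bar k^2(\bar P-\mathrm{Tr}\,\bar\gamma)\le0,\qquad h=-\partial^2-2\delta+\bar U+\bar k^2 .$$

The quadratic form of $h$ is $\int|\psi'+\mathrm{sgn}(y)\bar w(|y|)\psi|^2$, which vanishes only on multiples of $\bar\varphi$. Therefore, for some $\nu'\ge0$,

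$$\bar\gamma=\nu'|\bar\varphi\rangle\langle\bar\varphi|,\qquad\bar k^2(\bar P-\nu')=0 .\tag{21}$$

We must show that $\nu'=\bar\nu$. If $\bar\alpha>0$, this follows from the second term of (19).

If $\bar\alpha=0$, then $\bar k=1$, and eventually $T_s=0$ and $\mu_*\le-3/4$. Equations (19) and (21) give $\lambda\to0$ and $q\to1-\nu'$. It remains to show that $q\to1-\bar\nu$. Along a further subsequence, one of two cases occurs.

- **$\theta(-1/2)\to0$.** Then $1-\nu=\theta(\mu_*)\to0$. Equation (18) with $\mu=-1/2$ gives $q\to0$ as well.
- **$\theta(-1/2)\ge c$.** Whenever $t\le1$, Equation (7) gives $c\le Ce^{-1/2t}\Lambda^3/N$. This forces $\eta\le CN^{-1/3}$ and $1/t\le C\ln N$. So $\eta/t_1\to0$, and the two-sided form of (20) applies.

This proves the trace norm statement in Theorem 1(b). The statement about $\langle\varphi,\gamma\varphi\rangle$ follows because $\|(1-1_R)\varphi\|^2\le2/R$ and $\|\gamma\|\le1$.

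### Loss of coherence outside the dimple

The next two lemmas use trap units. They hold for all $N$, all $g,T>0$ and all real $\Lambda$, with universal constants.

**Lemma 2.** *Let $I$ be an interval of length $r$. If $\mathrm{dist}(0,I)\ge r$ or $r\Lambda\le2$, then*
$$\int_I\rho\le C\big[r(g_*N)^{-1/2}+(gNr)^{-1/2}+N^{-2/3}\big].$$

*Proof.* Choose a smooth $0\le\chi\le1$ that equals $1$ on $I$, vanishes at distance $r$ or more from $I$, and satisfies $|\chi^{(j)}|\le Cr^{-j}$ for $j=1,2$. Let $\xi(x)=\int_0^x\chi^2$.

For small $u$, the map $x\mapsto x+u\xi(x)$ fixes the origin and induces a unitary transformation of $\Gamma$. The entropy is unchanged, so the energy is minimal at $u=0$. With $v(x)$ the interaction energy density per atom, the vanishing of the derivative is the local virial identity

$$\int\chi^2(2\tau+v)=\Lambda\chi(0)^2\rho(0)+\frac12\int(\chi^2)''\rho+\int|\xi|\rho .$$

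If $\mathrm{dist}(0,I)\ge r$, the first term on the right vanishes. If $r\Lambda\le2$, it is at most $\int\chi^2\tau+Cr^{-2}$, by the inequality $|\psi(0)|^2\le\|\psi\|\|\psi'\|$ for $\psi=\chi\sqrt\rho$. Since $|\xi|\le3r$, in both cases

$$\int_I(\tau+v)\le C(r+r^{-2}).\tag{22}$$

For the opposite bound we use a local exclusion argument, as in Ref. [22]. Let $n=N\int_I\rho$. We may assume $n\ge2$. Divide $I$ into $\lfloor n/2\rfloor$ cells of equal length $d\le4r/n$. For $x'$ in a cell $Q$ we have $\int_Q|\psi|^2\le2d|\psi(x')|^2+2d^2\int_Q|\psi'|^2$, and so

$$\int_Q|\psi'|^2+\frac g2|\psi(x')|^2\ge\frac14\min\Big(\frac gd,\frac1{d^2}\Big)\int_Q|\psi|^2 .$$

This applies to each atom that shares its cell with another atom. The mean number of such atoms is at least $n-\lfloor n/2\rfloor\ge n/2$. Hence

$$N\int_I(\tau+v)\ge c\min\Big(\frac{gn^2}{r},\frac{n^3}{r^2}\Big).$$

Combining this with (22) and solving for $n/N$ proves the lemma. ∎

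**Lemma 3.** *For $0<r\le1$, the restriction $\gamma_{>r}$ of $\gamma$ to $|x|>r$ satisfies*
$$\|\gamma_{>r}\|\le C\big[(g_*T)^{-1/4}+(gNr)^{-1/2}+N^{-2/3}\ln(2N/r)\big].$$

*Proof.* We may assume $g_*T\ge1$. We use relative entropy, following the idea of Fröhlich and Pfister [23].

Let $\Gamma_\kappa=e^{i\kappa\sum x_j}\,\Gamma\,e^{-i\kappa\sum x_j}$. The mean momentum in $\Gamma$ vanishes because $H$ is real. The relative entropy of $\Gamma_\kappa$ with respect to $\Gamma$ is therefore $N\kappa^2/T$. Pinsker's inequality bounds the squared trace distance by twice the relative entropy, so

$$\mathrm{Tr}\,|\Gamma_\kappa-\Gamma|\le|\kappa|\sqrt{2N/T}.$$

Put $r_0=\max\{1,(N/T)^{1/2}(g_*T)^{1/4}\}$, which is at most $N^{2/3}$. Take the partial trace and average over a centered Gaussian $\kappa$ of variance $r_0^{-2}$. We find that $\gamma$ differs in norm by at most $\sqrt2\,(g_*T)^{-1/4}$ from the operator with kernel

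$$\gamma(x,x')\,e^{-(x-x')^2/2r_0^2}.$$

Since $|\gamma(x,x')|^2\le\rho(x)\rho(x')$, the Schur test with test function $\sqrt\rho$ gives

$$\|\gamma_{>r}\|\le\sqrt2\,(g_*T)^{-1/4}+C\sup_{|I|=r_0}\int_{I\cap\{|x|>r\}}\rho .$$

The region of integration is covered by the intervals $\pm[2^jr,2^{j+1}r]$ with $j\ge0$ and $2^jr<r_0$, together with one interval of length $r_0$ at distance at least $r_0$ from the origin. Summing Lemma 2 over these intervals bounds the integral by

$$C\big[r_0(g_*N)^{-1/2}+(gNr)^{-1/2}+N^{-2/3}\ln(2N/r)\big].$$

Finally, $r_0(g_*N)^{-1/2}\le(g_*T)^{-1/4}+(gNr)^{-1/2}+N^{-2/3}$. ∎

*Proof of Theorem 2.* Positivity of $\gamma$ gives $\|\gamma\|\le\int_{-r}^r\rho+\|\gamma_{>r}\|$. Take $r=1/\Lambda_1$ and apply Lemmas 2 and 3. ∎

*Proof of Theorem 1(c).* We return to dimple units and to the subsequence chosen above. Let $\lambda_R=\|(1-1_R)\gamma(1-1_R)\|$. The off-diagonal blocks of $\gamma$ have norm at most $\sqrt{\lambda_R}$. By part (b), it is therefore enough to show that $\lim_{R\to\infty}\limsup_N\lambda_R=0$. Because $\lambda_R\le P+\lambda-\int_{-R}^R\rho$, a sufficient condition is

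$$\limsup\,(P+\lambda)\le\bar\nu .\tag{23}$$

If $\bar k>0$, condition (23) follows from (19) and (21). If $\bar k=0$, then $\bar\alpha\ge1$, and along a further subsequence one of two cases occurs.

- **$g_*T\to\infty$.** Lemma 3 with $r=2R/\Lambda$ gives $\limsup\lambda_R\le CR^{-1/2}$.
- **$g_*T$ is bounded.** Then $T\ge T_s$ by hypothesis. Condition (23) is trivial if $\bar\nu=1$. Otherwise $\theta(0)\ge1-\nu\ge c$, so $T\ge cN^{2/3}$, and $gT$ itself must be bounded. Since $gT=4\alpha T^{3/2}/(N\sqrt t)$, it follows that $t\ge c$. Now (20) gives (23). ∎

### Weak and deep dimples

Suppose that $g_*T\to\infty$, $0<\Lambda\le N^A$ and $T\le AT_c$. Then $\|\gamma\|-\nu\to0$ with no restriction on $\alpha$. Indeed, along a subsequence with bounded $\alpha$ we must have $\Lambda\to\infty$, since otherwise $gT\le CN^{-1/3}$. Theorem 1 then applies. Along a subsequence with $\alpha\to\infty$, both $\nu\le1/\alpha$ and the bound of Theorem 2 tend to zero. Theorem 2 also excludes condensation for every repulsive dimple when $g_*T$ and $gN$ diverge.

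For deep dimples the result takes an elementary form.

**Corollary.** *Suppose that $\Lambda^3/N\to\infty$, $\Lambda\le N^A$, $\alpha\to\bar\alpha\in(0,\infty)$ and $T/T_c\to s\in(0,\infty)$. Then*

$$T_c\sim\frac{\Lambda^2}{4\ln(\Lambda^3/N)},\qquad\|\gamma\|\to\min\Big\{1,\frac{(1-\sqrt s)_+}{\bar\alpha}\Big\}.\tag{24}$$

*Proof.* With $t_c=4T_c/\Lambda^2$, Equation (9) reads $t_c^{3/2}\,\mathrm{Li}_{3/2}(e^{-1/t_c})=\sqrt\pi\,\varepsilon N\to0$. This gives the first formula. For fixed $b>0$,

$$\theta(-b)=\Big(\frac T{T_c}\Big)^{3/2}\frac{\mathrm{Li}_{3/2}(e^{-b/t})}{\mathrm{Li}_{3/2}(e^{-1/t_c})}$$

tends to $0$ if $b>s$ and to $\infty$ if $b<s$. By the definition of $\nu$ in Section 3, $\nu$ tends to the stated limit. Finally, $T\ge cN^{2/3}$ and $gT\ge c\Lambda N^{-1/3}$, so $g_*T\to\infty$ and Theorem 1(c) applies. ∎

The Corollary includes every fixed coupling $g>0$, with $\Lambda=gN/2\bar\alpha$.

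## 5. Conclusion

We have extended the theory of the linear trap with a dimple from the ideal gas to the gas with contact repulsion. The critical temperature (9) does not depend on the interaction as long as $gN/\Lambda$ stays bounded. The enhancement of $T_c$ found in Ref. [8] therefore survives in this range.

The condensate itself is strongly affected. Its size follows Equation (11), which reduces to the ideal gas law only as $gN/\Lambda\to0$. Its shape changes from an exponential to the algebraic profile $(1+|y|)^{-1}$ as the dimple fills. For $gN>2\Lambda$ its growth stops at $T_s$, and the dimple holds $2\Lambda/g$ condensed atoms to leading order at all lower temperatures.

When $g_*T$ is large, the dimple is the only source of condensation. A macroscopic condensate then requires an attractive dimple with $\Lambda$ at least of order $gN$. Such a dimple is also sufficient, even at fixed coupling, and gives the square root law (24) when it is deep.

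One regime is only partly resolved, namely $T<T_s$ with bounded $g_*T$. It includes the saturated phase of the limit $f\to0$ in which $Nf$, $\sigma$, the physical temperature and $\alpha>1$ are held fixed. Theorem 1(a) and (b) still give the free energy and the condensate in the dimple there. However, the atoms that overflow the dimple may form a partly coherent quasicondensate, and we have not computed their contribution to the largest eigenvalue of $\gamma$.

## References

[1] M. H. Anderson et al., Science **269** (1995) 198.

[2] A. Görlitz et al., Phys. Rev. Lett. **87** (2001) 130402.

[3] D. S. Petrov, G. V. Shlyapnikov and J. T. M. Walraven, Phys. Rev. Lett. **85** (2000) 3745.

[4] U. R. Fischer, Phys. Rev. Lett. **89** (2002) 280402.

[5] D. M. Stamper-Kurn et al., Phys. Rev. Lett. **81** (1998) 2194.

[6] M. C. Garrett et al., Phys. Rev. A **83** (2011) 013630.

[7] R. M. Cavalcanti, P. Giacconi, G. Pupillo and R. Soldati, Phys. Rev. A **65** (2002) 053606.

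[8] H. Uncu and D. Tarhan, arXiv:1210.6212.

[9] O. Olendski, arXiv:1605.03083.

[10] P. de Smedt, J. Stat. Phys. **45** (1986) 201.

[11] J. Bolte and J. Kerner, arXiv:1411.7330.

[12] L. Vandevenne and A. Verbeure, arXiv:math-ph/0503068.

[13] J. C. Gunn and J. M. F. Gunn, Eur. J. Phys. **9** (1988) 51.

[14] E. B. Kolomeisky, J. P. Straley and R. M. Kalas, Phys. Rev. A **69** (2004) 063401.

[15] F. Brauneis, T. G. Backert, S. I. Mistakidis, M. Lemeshko, H.-W. Hammer and A. G. Volosniev, arXiv:2201.13293.

[16] E. H. Lieb, J. P. Solovej and J. Yngvason, Commun. Pure Appl. Math. **47** (1994) 513; B. Baumgartner, J. P. Solovej and J. Yngvason, Commun. Math. Phys. **212** (2000) 703.

[17] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368** (2019) 723.

[18] R. J. Dodd, K. Burnett, M. Edwards and C. W. Clark, arXiv:cond-mat/9712286.

[19] O. Penrose and L. Onsager, Phys. Rev. **104** (1956) 576.

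[20] NIST Digital Library of Mathematical Functions, Sections 9.7 and 9.9.

[21] A. Sütő, J. Phys. A **37** (2004) 615.

[22] D. Lundholm and J. P. Solovej, Ann. Henri Poincaré **15** (2014) 1061.

[23] J. Fröhlich and C. Pfister, Commun. Math. Phys. **81** (1981) 277.
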